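\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Perf}{\mathrm{Perf}}

\begin{document}

\title{Motives of Deligne-Mumford stacks in oriented cohomology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
To\"en proved, for two Chow theories with rational coefficients, that smooth proper Deligne-Mumford stacks over a perfect field have the same motives as varieties. We characterize the oriented cohomology theories with localization for which this holds. It is necessary and sufficient that the characteristic exponent $p$ be invertible and that the statement hold for the stacks $B\mu_{n}$. The stacks are not assumed to be tame, projective or global quotients. In particular the equivalence holds for algebraic $K$-theory with coefficients in $\Z[1/p]$, which is the smallest possible ring, and for the Morava theories of every height at every prime other than $p$.
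\end{abstract}

\tableofcontents

\newpage

Gromov-Witten theory produces correspondences in which one factor, $\overline{\mathcal{M}}_{g,n}$, is a stack. For this reason Behrend and Manin introduced motives of smooth proper Deligne-Mumford stacks, and asked whether they are more general than motives of varieties (\cite[\S 8]{bm}). To\"en showed that they are not (\cite[Theorems 2.1 and 3.4]{t}). He treated two cohomology theories: the rational Chow ring, and a larger ring $A^{*}_{\chi}$ which is isomorphic to $K_{0}\otimes\Q$.

Virtual classes now exist with integral coefficients and in generalized cohomology theories (\cite{kh1,kh2}), and the question can be asked for any such theory $A$. It then has two parts. First, to compose correspondences one needs direct images along the non-representable projections $F\times T\to T$. We call a system of such direct images an \emph{integral} on $F$. Chow groups with coefficients in $\Z$ have none in general, and in $K$-theory the Euler characteristic diverges on wild stacks. Second, the identity correspondence of $F$ has to factor through a smooth projective variety. When both conditions hold we say that $F$ is \emph{geometric} for $A$. Thus motives of stacks are defined, and are equivalent to motives of varieties, when all smooth proper Deligne-Mumford stacks are geometric. \\

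Our main result, Theorem \ref{main}, gives the following criterion.

\begin{quote}
\emph{Let $A$ be an oriented theory (Definition \ref{theory}) over a perfect field of characteristic exponent $p$. All smooth proper Deligne-Mumford stacks are geometric for $A$ if and only if $p$ is invertible in $A$ and $B\mu_{n}$ is geometric for every $n$ prime to $p$.}
\end{quote}

The theory is only assumed to have direct images for representable morphisms. The others are constructed in the proof, and they are unique. The theorem also allows one to restrict the primes dividing the orders of the stabilizers. It has the following consequences.

\begin{itemize}
\item The equivalence holds for $K_{0}\otimes\Lambda$ if and only if $p$ is invertible in the ring $\Lambda$. This is the optimal integral form of To\"en's second theorem.
\item It holds for Morava $E$-theory and Morava $K$-theory of every height at every prime $\ell\neq p$, even if $\ell$ divides the orders of the stabilizers. To\"en's first theorem is the case of height zero.
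\item For Chow groups with coefficients in a $\Z[1/p]$-algebra $\Lambda$, a given stack is geometric if and only if the orders of its stabilizers are invertible in $\Lambda$.
\end{itemize}

The closest earlier result is due to Bergh, Lunts and Schn\"urer (\cite{bls}). Using destackification, they embed $\Perf(F)$ in the derived category of a smooth projective variety if the characteristic is zero, or if $F$ is tame and projective. In these two cases their theorem is stronger than our statement on $K$-theory. For a wild stack no such embedding exists, because the Ext groups are unbounded. Choudhury (\cite{cho}) and Gillet and Soul\'e (\cite{gs}) extended To\"en's first construction to mixed motives and to weight complexes, with rational coefficients. Tabuada and Van den Bergh (\cite{tv}) computed the additive invariants of tame quotients by a finite group, after inverting its order. In topology, Poincar\'e duality in Morava $K$-theory is known for finite groupoids and for orbifolds (\cite{st,che}). Characterizing an integral by means of the diagonal is an idea taken from that subject (\cite{st,hl}).

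Our proof uses neither destackification nor resolution of singularities. It combines the generation of classes on a product by stratification, as in \cite{tot}, Thomason's reduction to torus actions (\cite{th}), and alterations, which are applied to stacks in a similar way in \cite{t,gs}. \\

The first section contains the definitions and the statement of the theorem. In the second we factor the diagonal through a variety, and in the third we construct the integrals. The last section treats examples and shows that the hypotheses are needed. \\

\textit{Notations:} The field $k$ is perfect, of characteristic exponent $p$ (so $p=1$ in characteristic zero), and $\ell$ always denotes a prime different from $p$. A \emph{variety} is a smooth projective $k$-scheme, possibly disconnected. A \emph{stack} is a Deligne-Mumford stack which is smooth, separated and of finite type over $k$. Its diagonal is finite, so graphs of morphisms are finite. Closed substacks are not assumed to be smooth. Stabilizers are automorphism groups of geometric points. For a set of primes $\Sigma$, a \emph{$\Sigma$-number} is a positive integer whose prime factors lie in $\Sigma$, and a \emph{$\Sigma$-stack} is a stack whose stabilizers have such orders. Inverse images along the projections of a product are usually omitted from formulas.

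\section{Preliminaries on oriented theories and their motives}

A cartesian square of (smooth) stacks is called \emph{transversal} if it is Tor-independent. The following axioms are modelled on those of \cite{lm}.

\begin{df}\label{theory}
An \emph{oriented theory} consists of a commutative ring $A(F)$ for each stack $F$, a ring homomorphism $f^{*}$ for each morphism $f$, and an additive map $f_{*}$ for each proper representable morphism $f$. Both operations are functorial and depend only on the $2$-isomorphism class of $f$. Finite disjoint unions are sent to products, and the following properties hold.
\begin{itemize}
\item (Projection formula) $f_{*}(x\cdot f^{*}y)=f_{*}(x)\cdot y$.
\item (Base change) Direct and inverse images commute in transversal squares.
\item (Localization) For a smooth closed substack $Z\subset F$, the sequence $A(Z)\to A(F)\to A(F\setminus Z)\to 0$ is exact.
\item (Homotopy) If $f$ is a torsor under a vector bundle, $f^{*}$ is bijective.
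\item (Projective bundles) If $f$ is the projective bundle of a vector bundle of positive rank, $f_{*}$ is surjective.
\item (Degree) If $f:U'\to U$ is a finite surjective morphism of degree $d$ between smooth connected schemes, then $f_{*}1=d$ on a dense open subscheme of $U$.
\end{itemize}
\end{df}

We write $A(k)$ for $A(\Spec k)$. Extension of scalars along a ring homomorphism $A(k)\to R$ gives a new oriented theory. In particular we have the theories $A_{(\ell)}=A\otimes\Z_{(\ell)}$. When $p$ is invertible, the surjectivity of an $A(k)$-linear map can be checked after localizing at each $\ell$.

A proper representable morphism $f$ is called \emph{$A$-surjective} if $f_{*}$ is surjective, or equivalently if $1$ lies in its image. This property is stable under composition and under transversal base change.

A \emph{stratification} of $F$ is a chain of open substacks $\emptyset=U_{0}\subset\dots\subset U_{m}=F$ whose reduced differences $Z_{i}=U_{i}\setminus U_{i-1}$, the strata, are smooth. Consider a property inherited by dense open substacks, and suppose that every integral closed substack of $F$ has a smooth dense open substack with this property. By noetherian induction, $F$ has a stratification whose strata all have the property. Since $k$ is perfect, the complement of any open substack $U$ can be removed one smooth piece at a time. Hence $A(F)\to A(U)$ is always surjective.

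\begin{lem}\label{dev}
Let $F$ be a stratified stack and $J\subset A(F)$ a subgroup. If for each $i$ the restriction of $J$ to $U_{i}$ contains the direct image of $A(Z_{i})$, then $J=A(F)$. In particular, a finite \'etale morphism $F'\to F$ which is $A$-surjective over each stratum is $A$-surjective.
\end{lem}

\textit{Proof:} By localization and induction on $i$, the group $J$ maps onto $A(U_{i})$. For the last assertion, let $J$ be the direct image of $A(F')$. Its restriction to $U_{i}$ is the direct image of $A(F'\times_{F}U_{i})$, which contains that of $A(F'\times_{F}Z_{i})$. $\Box$ \\

Let $\delta_{F}=\Delta_{*}1\in A(F\times F)$ be the class of the diagonal.

\begin{df}
An \emph{integral} on a proper stack $F$ is a family of $A(T)$-linear maps
$$\int_{F}:A(F\times T)\longrightarrow A(T),$$
one for each stack $T$, which commute with inverse images and with proper representable direct images in the variable $T$, and which satisfy $\int_{F}\delta_{F}=1$.
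\end{df}

On a variety we always use the integral given by the direct images of the theory. Suppose that $F$ has an integral. For any morphism $s:V\to F$ and any proper representable morphism $u:V\to T$, we have
\begin{equation}\label{graph}
\int_{F}(s,u)_{*}x=u_{*}x\qquad (x\in A(V)).
\end{equation}
Indeed, base change gives $(s,1)_{*}1=(1\times s)^{*}\delta_{F}$, whose integral is $1$. This proves the formula for $u=1$, by linearity. The general case follows from $(s,u)=(1\times u)\circ(s,1)$.

For an arbitrary morphism $f:F\to T$ we put
$$f_{*}x=\int_{F}(1,f)_{*}x.$$
This map is $A(T)$-linear. By (\ref{graph}) it is the given direct image when $f$ is representable. \\

Let $F$ and $T$ be any stacks and let $X$ be a variety. For $a\in A(F\times X)$ and $b\in A(X\times T)$, put
$$a\star b=\int_{X}a\cdot b\in A(F\times T).$$
As $X$ may be disconnected, the classes of this form, for all $X$, make up an $A(k)$-submodule $D(F,T)$.

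\begin{df}
A stack $F$ is \emph{decomposable} if $D(F,T)=A(F\times T)$ for every stack $T$. A proper stack $F$ is \emph{geometric} if it has an integral and $\delta_{F}\in D(F,F)$.
\end{df}

\begin{lem}\label{unique}
A geometric stack $F$ is decomposable. Its integral is unique, and it commutes with every integral on every proper stack $F'$.
\end{lem}

\textit{Proof:} Write $\delta_{F}=a\star b$, and let $x\in A(F\times T)$. We work on $F_{1}\times F_{2}\times T$, where $F_{1}=F_{2}=F$, and pull $x$ back from $F_{2}\times T$. Then $(\Delta\times 1)_{*}x=\delta_{F}\cdot x$, so (\ref{graph}) gives
$$x=\int_{F_{2}}\delta_{F}\cdot x=\int_{F_{2}}\int_{X}a\cdot b\cdot x=a\star\int_{F_{2}}b\cdot x.$$
Thus $F$ is decomposable. Any $y\in A(F\times F'\times T)$ can therefore be written $a\star c$, and
$$\int_{F}\int_{F'}y=\int_{X}\Big(\int_{F}a\Big)\Big(\int_{F'}c\Big)=\int_{F'}\int_{F}y.$$
Finally, take for $F'$ the stack $F$ with a second integral, and take $y=(\Delta\times 1)_{*}x$. By (\ref{graph}), the two outer terms are the two integrals of $x$. $\Box$ \\

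Let $\mathcal{M}_{A}$ be the category of $A$-motives of varieties. It is the karoubian envelope of the category of varieties with morphism groups $A(X\times X')$ and composition $\star$. If all proper $\Sigma$-stacks are geometric, the formula $x\star y=\int_{F'}x\cdot y$ composes $x\in A(F\times F')$ with $y\in A(F'\times F'')$. This composition is associative by Lemma \ref{unique}, and the classes $\delta_{F}$ are identities by (\ref{graph}). We denote the karoubian envelope of the resulting category by $\mathcal{M}^{\Sigma}_{A}$. For both categories the tensor product is given by the product over $k$.

\begin{thm}\label{main}
Let $A$ be an oriented theory, and let $\Sigma$ be a set of primes, containing $p$ if $p>1$. The following conditions are equivalent.
\begin{enumerate}
\item Every proper $\Sigma$-stack is geometric.
\item The integer $p$ is invertible in $A(k)$, and $B\mu_{n}$ is geometric for every $\Sigma$-number $n$ prime to $p$.
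\end{enumerate}
When they hold, the direct images extend functorially to all morphisms between proper $\Sigma$-stacks, and the natural functor
$$\mathcal{M}_{A}\longrightarrow\mathcal{M}^{\Sigma}_{A}$$
is an equivalence of tensor categories.
\end{thm}

\textit{Proof:} Assume (1). We only have to show that $p$ is invertible when $p>1$. Let $B=B(\Z/p)$, and let $\Z/p$ act on $\mathbb{A}^{1}$ by translations. The morphism $[\mathbb{A}^{1}/(\Z/p)]\to B$ is a torsor under the trivial line bundle, and its source is isomorphic to $\mathbb{A}^{1}$. By homotopy, the inverse image is an isomorphism
\begin{equation}\label{wild}
A(T)\simeq A(B\times T)
\end{equation}
for every $T$. Let $s:\Spec k\to B$ be the base point. Base change gives $s^{*}s_{*}1=p$, so $s_{*}1=p$ by (\ref{wild}). Then (\ref{graph}) gives $1=\int_{B}s_{*}1=p\int_{B}1$.

That (2) implies (1) follows from Lemma \ref{unique} and from Propositions \ref{dec} and \ref{int}, which are proved in the next two sections.

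Now assume both conditions. For $f:F\to F'$ and $g:F'\to F''$, the classes $g_{*}f_{*}x$ and $(gf)_{*}x$ are obtained by integrating $(1,f,gf)_{*}x$ over $F$ and $F'$ in the two possible orders, so they are equal. The functor is tensorial and fully faithful by construction. If $\delta_{F}=a\star b$, then $b\star a\in A(X\times X)$ is an idempotent, and the motive of $F$ is isomorphic to $(X,b\star a)$. Since $\mathcal{M}_{A}$ is karoubian, the functor is essentially surjective. $\Box$ \\

\textit{Remarks:} Condition (1) asks no more than the equivalence does. Integrals are needed to compose correspondences, and essential surjectivity says exactly that each $\delta_{F}$ factors through a variety.

Suppose that $A$ is graded and that $f_{*}$ raises degrees by the codimension of $f$. For connected $F$, the component of degree $-\dim F$ of an integral is again an integral, so by uniqueness the integral is homogeneous. Splitting $a$ and $b$ into homogeneous components then gives the equivalence for motives with Tate twists as well.

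The theorem does not cover tame stacks in a theory where $p$ is not invertible. That case includes the question whether the integral motive of a smooth proper scheme in characteristic $p$ is a direct factor of that of a projective one, which we do not settle.

\section{First step: decomposition of the diagonal}

The result of this section uses neither properness nor integrals on stacks.

\begin{prop}\label{dec}
Suppose that $p$ is invertible in $A(k)$, and that $B\mu_{n}$ is decomposable for every $\Sigma$-number $n$ prime to $p$. Then every $\Sigma$-stack is decomposable.
\end{prop}

\textit{Proof:} We begin with some formal properties.

\begin{lem}\label{perm}
\begin{enumerate}
\item Varieties are decomposable. Open substacks and products of decomposable stacks are decomposable.
\item A stack having a stratification with decomposable strata is decomposable.
\item Suppose that $f:F'\to F$ is $A$-surjective, or is a torsor under a vector bundle. If $F'$ is decomposable, so is $F$.
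\end{enumerate}
\end{lem}

\textit{Proof:} The operation $a\mapsto a\star b$ commutes with inverse images and with proper representable direct images in the first variable. In particular, for an open substack $U\subset F$, the module $D(F,T)$ restricts onto $D(U,T)$.

(1) On a variety we have $x=\delta_{X}\star x$. The assertion on open substacks follows from the surjectivity of restriction. Let $F$ and $F'$ be decomposable, and let $x\in A(F\times F'\times T)$. Write $x=\int_{X}a\cdot c$ with $c\in A(X\times F'\times T)$, and then $c=\int_{X'}a'\cdot c'$ with $a'\in A(F'\times X')$ and $c'\in A(X\times X'\times T)$. We get $x=\int_{X\times X'}(aa')\cdot c'$.

(2) Apply Lemma \ref{dev} to $D(F,T)\subset A(F\times T)$. Its restriction $D(U_{i},T)$ contains the direct image of $D(Z_{i},T)=A(Z_{i}\times T)$.

(3) In the first case, $(f\times 1)_{*}$ is surjective and sends $D(F',T)$ into $D(F,T)$. In the second case, the inverse images on $A(F\times X)$ and on $A(F\times T)$ are bijective, so they identify $D(F,T)$ with $D(F',T)$. $\Box$ \\

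The formation of $D(F,T)$ commutes with localization at $\ell$. We may therefore replace $A$ by $A_{(\ell)}$. We treat three cases in turn. \\

\textit{Schemes.} We use Gabber's theorem (\cite[Theorem 2.1]{it}): every integral projective $k$-scheme has an alteration of degree prime to $\ell$ whose source is a connected variety. Let $U$ be a smooth connected affine scheme, and apply this to a projective closure of $U$. After shrinking $U$, we get a finite morphism $U'\to U$ of degree prime to $\ell$, with $U'$ open in a variety. After shrinking again it is $A$-surjective, by the degree axiom. Hence $U$ has a decomposable dense open subscheme. By Lemma \ref{perm}(2), all smooth separated schemes of finite type are decomposable. \\

\textit{Stacks with a faithful sum of line bundles.} Let $F$ be a $\Sigma$-stack with line bundles $L_{1},\dots,L_{r}$, such that all stabilizers act faithfully on $\bigoplus L_{i}$. The stabilizers are then finite groups of points of $\Gm^{r}$, so their orders are prime to $p$. The hypothesis passes to strata. By generic flatness of the inertia, we may thus assume that $F$ is a gerbe over a smooth connected scheme $U$, and it suffices to prove the claim after shrinking $U$.

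Consider the characters $\chi\in\Z^{r}$ which are trivial on the stabilizer of a given point. They form a subgroup of finite index. This subgroup does not depend on the point, because the inertia is finite \'etale, of order prime to $p$, over the connected stack $F$. After changing the basis of $\Z^{r}$, and the $L_{i}$ accordingly, it is $\bigoplus n_{i}\Z$, where the $n_{i}$ are $\Sigma$-numbers prime to $p$. Each $L_{i}^{\otimes n_{i}}$ descends to $U$, and we shrink $U$ so that it becomes trivial. The $L_{i}$ then define a morphism of gerbes over $U$
$$F\longrightarrow U\times B\mu_{n_{1}}\times\dots\times B\mu_{n_{r}}.$$
It is bijective on stabilizers, hence an isomorphism. The right hand side is decomposable by the first case and Lemma \ref{perm}(1). \\

\textit{The general case.} By \cite[Th\'eor\`eme 6.1]{lmb} and Lemma \ref{perm}(2), we may assume that there is a finite \'etale surjection $q:S\to F$ from a scheme. The stabilizers act faithfully on the vector bundle $q_{*}\mathcal{O}_{S}$. Let $F'\to F$ be its bundle of complete flags, and let $F''\to F'$ be the bundle of splittings of the universal flag. The first morphism is a tower of projective bundles, and the second is a tower of torsors under vector bundles. The stabilizers of $F''$ are subgroups of those of $F$, and on $F''$ the bundle $q_{*}\mathcal{O}_{S}$ becomes a sum of line bundles. So $F''$ is decomposable by the second case, and $F$ is decomposable by Lemma \ref{perm}(3). $\Box$

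\section{Second step: construction of the integrals}

\begin{prop}\label{int}
Suppose that $p$ is invertible in $A(k)$, and that $B\mu_{n}$ has an integral for every $\Sigma$-number $n$ prime to $p$. Then every proper $\Sigma$-stack $F$ has an integral. Moreover, there exist a proper $\Sigma$-stack $W$ with an integral, whose stabilizers have order prime to $p$, a morphism $f:W\to F$, and a class $\alpha\in A(W)$ such that $f_{*}\alpha=1$.
\end{prop}

\textit{Proof:} We will pass from $B\mu_{n}$ to weighted projective stacks, then to tame quotients of varieties, and finally to $F$. The first two lemmas are the tools for doing this.

\begin{lem}\label{transfer}
\begin{enumerate}
\item Finite products and finite disjoint unions of proper stacks with integrals have integrals.
\item If $F$ has an integral and $g:W\to F$ is proper and representable, then $W$ has an integral.
\item Let $f:W\to F$ be any morphism of proper stacks. If $W$ has an integral and $f_{*}\alpha=1$ for some $\alpha\in A(W)$, then $F$ has an integral.
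\end{enumerate}
\end{lem}

\textit{Proof:} For a product take the iterated integral, and for a disjoint union take the sum of the integrals. In (2) and (3) take respectively
$$\int_{W}x=\int_{F}(g\times 1)_{*}x,\qquad\qquad\int_{F}x=\int_{W}\alpha\cdot(f\times 1)^{*}x.$$
Linearity and the compatibilities in $T$ follow from base change and the projection formula. In (1) and (2) the condition on the diagonal follows from (\ref{graph}). In (3) we have $(f\times 1)^{*}\delta_{F}=(1,f)_{*}1$, so $\int_{F}\delta_{F}=\int_{W}(1,f)_{*}\alpha=f_{*}\alpha=1$. $\Box$

\begin{lem}\label{env}
Let $F$ be a stratified stack. For each stratum $Z_{i}$, let $W_{i}$ be a proper stack with an integral, and let $f_{i}:W_{i}\to F$ be a morphism which factors through the reduced closure of $Z_{i}$. Suppose that each $f_{i}^{-1}(Z_{i})\to Z_{i}$ is representable and $A$-surjective. Then $A(F)=\sum_{i}(f_{i})_{*}A(W_{i})$.
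\end{lem}

\textit{Proof:} Put $V=f_{i}^{-1}(U_{i})=f_{i}^{-1}(Z_{i})$. Let $s:V\to W_{i}$ be the open immersion, and let $u:V\to U_{i}$ be induced by $f_{i}$. The morphism $u$ is proper and representable. For $x\in A(W_{i})$, base change and (\ref{graph}) give
$$((f_{i})_{*}x)|_{U_{i}}=\int_{W_{i}}(s,u)_{*}(x|_{V})=u_{*}(x|_{V}).$$
The maps $A(W_{i})\to A(V)\to A(Z_{i})$ are surjective. So these classes fill the direct image of $A(Z_{i})$ in $A(U_{i})$, and Lemma \ref{dev} applies. $\Box$

\begin{lem}\label{tame}
Let $H$ be a finite group of order prime to $p$ acting on a variety $Y$. If $[Y/H]$ is a $\Sigma$-stack, then it has an integral.
\end{lem}

\textit{Proof:} Let $n$ be the least common multiple of the orders of the stabilizers. We first consider
$$\mathcal{P}=[(\mathbb{A}^{N+1}\setminus 0)/\Gm],$$
where $\Gm$ acts with weight $n$ on every coordinate. This proper stack classifies line bundles $L$ together with $N+1$ sections generating $L^{\otimes n}$. It is stratified by the substacks $Z_{I}=[\Gm^{I}/\Gm]$, where $I$ is the set of non-vanishing coordinates. Put
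$$W_{I}=[(\mathbb{A}^{I}\setminus 0)/(\Gm\times\mu_{n}^{I})]=[\mathbb{P}^{|I|-1}/\mu_{n}^{I}],$$
where $\Gm$ now acts with weight one. This stack is proper and representable over $(B\mu_{n})^{I}$, so it has an integral. Raising the coordinates to the $n$-th power defines a morphism from $W_{I}$ to the closure of $Z_{I}$. It is an isomorphism over $Z_{I}$, because the $n$-th power map of $\Gm^{I}$ is a $\mu_{n}^{I}$-torsor. By Lemmas \ref{env} and \ref{transfer}, the stack $\mathcal{P}$ has an integral.

Let $Fl$ be the variety of complete flags in the regular representation of $H$, and put $W=[(Y\times Fl)/H]$. Let $L_{1},\dots,L_{r}$ be the graded pieces of the universal flag. An element of a stabilizer which acts trivially on all the $L_{i}$ is unipotent and of order prime to $p$, hence trivial. The stabilizers act trivially on $L_{i}^{\otimes n}$, so this bundle descends to the projective scheme $(Y\times Fl)/H$. After twisting $L_{i}$ by a sufficiently ample line bundle from that scheme, we may assume that $L_{i}^{\otimes n}$ is generated by its sections.

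For large $N$ we obtain a proper morphism $W\to\mathcal{P}^{r}$. It is injective on stabilizers, hence representable, so $W$ has an integral. Finally $W\to[Y/H]$ is a tower of projective bundles, and Lemma \ref{transfer}(3) applies. $\Box$ \\

The next lemma deals with wild stabilizers. For $K$-theory it is a form of Brauer's theorem that a power of $p$ kills the cokernel of the Cartan map (\cite[\S 16.1]{se}).

\begin{lem}\label{brauer}
For every finite group $G$, the morphism $q:\coprod_{H}BH\to BG$, where $H$ runs over the subgroups of order prime to $p$, is $A$-surjective.
\end{lem}

\textit{Proof:} We may replace $A$ by $A_{(\ell)}$. Embed $G$ in $GL_{r}$, let $Fl$ be the flag variety of $GL_{r}$, and let $V$ be the quotient of $GL_{r}$ by its diagonal torus. The morphism $[V/G]\to[Fl/G]$ is a tower of torsors under vector bundles, and $[Fl/G]\to BG$ is $A$-surjective. By homotopy and base change, it is therefore enough to show that $q$ becomes $A$-surjective over $[V/G]$. By Lemma \ref{dev}, it is even enough to show this over a dense open substack of each integral closed substack of $[V/G]$.

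We can choose this open substack of the form $[V_{0}/N]$. Here $V_{0}\subset V$ is smooth, connected and affine, $N\subset G$ is the subgroup preserving $V_{0}$, and $N/K$ acts freely, where $K$ is the kernel of the action on $V_{0}$. The group $K$ fixes a geometric point of $V$, so it is diagonalizable and its order is prime to $p$. Let $H\subset N$ be the inverse image of a Sylow $\ell$-subgroup of $N/K$. Its order is also prime to $p$, and $[V_{0}/H]$ is open and closed in the base change of $BH\to BG$ to $[V_{0}/N]$.

Now $[V_{0}/H]\to[V_{0}/N]$ is a base change of the finite \'etale morphism of schemes $V_{0}/H\to V_{0}/N$, whose degree is prime to $\ell$. By the degree axiom it is $A$-surjective after shrinking $V_{0}$. $\Box$

\begin{lem}\label{alt}
Let $Z$ be an integral closed substack of a proper $\Sigma$-stack, and fix $\ell$. There exist a finite group $G$ acting on a variety $Y$, and a morphism $[Y/G]\to Z$, with the following properties.
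\begin{enumerate}
\item $[Y/G]$ is a $\Sigma$-stack.
\item There is a dense open substack $Z^{\circ}\subset Z$, which is a gerbe over a smooth scheme $U$, over which the morphism is the projection $Z^{\circ}\times_{U}U'\to Z^{\circ}$. Here $U'$ is a smooth connected scheme, finite over $U$ of degree prime to $\ell$.
\end{enumerate}
\end{lem}

\textit{Proof:} Let $K$ be the function field of the moduli space of $Z$, let $Z_{K}$ be the generic gerbe, and let $\nu$ be the order of its stabilizer. Consider triples $(Y,\Gamma,s)$, where $Y$ is a connected variety, $s:Y\to Z$ is dominant and generically finite, and $\Gamma\subset\mathrm{Aut}(Y)$ is a finite group acting trivially on $K$. Call such a triple \emph{Galois} if, for each $\gamma\in\Gamma$, there are exactly $\nu$ isomorphisms $s\circ\gamma\simeq s$ over $k(Y)$.

These isomorphisms extend uniquely to $Y$, because $Y$ is normal and the diagonal of $Z$ is finite. The pairs consisting of an element $\gamma$ and such an isomorphism form a group $G$, which is an extension of $\Gamma$ by the group $\mathrm{Aut}(s)$ of order $\nu$. By construction $s$ descends to a morphism $[Y/G]\to Z$. Put $K'=k(Y)^{\Gamma}$. Then
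$$[\Spec k(Y)/G]\longrightarrow Z_{K}\otimes_{K}K'$$
is a morphism of gerbes over $K'$ which is bijective on stabilizers, so it is an isomorphism. If $[K':K]$ is prime to $\ell$, spreading out gives (2), with $U'$ open in $Y/\Gamma$. Property (1) holds if $|\Gamma|$ is a $\Sigma$-number, and also if $\Gamma$ acts freely. It remains to find a Galois triple satisfying these conditions. \\

By Chow's lemma (\cite[16.6.1]{lmb}) there is a dominant, generically finite morphism $s_{0}:Y_{0}\to Z$ from an integral projective scheme. Let $L_{0}/K$ be a finite normal extension containing $k(Y_{0})$. For $\gamma\in\mathrm{Aut}(L_{0}/K)$, the $L_{0}$-scheme $\mathrm{Isom}(\gamma^{*}s_{0},s_{0})$ is finite \'etale of degree $\nu$. Choose a finite normal extension $L/K$ which contains $L_{0}$ and splits all these schemes, and put $\Gamma_{1}=\mathrm{Aut}(L/K)$. Let $Y_{0}'$ be the normalization of $Y_{0}$ in $L$. The $\Gamma_{1}$-translates of its generic point define a morphism $\Spec L\to\prod_{\Gamma_{1}}Y_{0}'$. The closure $Y_{1}$ of the image is a $\Gamma_{1}$-equivariant projective model of $L$ which dominates $Y_{0}$.

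By de Jong's equivariant theorem (\cite[Theorem 5.13]{dj}), there are a connected variety $Y$, a finite group $\Gamma\subset\mathrm{Aut}(Y)$, a surjection $\Gamma\to\Gamma_{1}$ and an equivariant alteration $Y\to Y_{1}$, such that $k(Y)^{\Gamma}$ is purely inseparable over $L^{\Gamma_{1}}$. This is a Galois triple for which $[K':K]$ is a power of $p$. Replace $\Gamma$ by a Sylow $\ell$-subgroup. The triple is still Galois, and $[K':K]$ is still prime to $\ell$. If $\ell\in\Sigma$ we are done. \\

Suppose that $\ell\notin\Sigma$. Then $\ell$ does not divide $\nu$, so a Sylow $\ell$-subgroup of $G$ maps isomorphically onto $\Gamma$. This gives a morphism $[Y/\Gamma]\to Z$. It is trivial on stabilizers, because those of $Z$ have order prime to $\ell$.

Such a morphism factors through the moduli space $Y/\Gamma$. Indeed, a factorization is unique up to a unique isomorphism, since the diagonal of $Z$ is representable. So the question is \'etale local on $Y/\Gamma$, and we may assume that $Z=[V/N]$ with $N$ finite. The corresponding $N$-torsor on $[Y/\Gamma]$ descends to $Y/\Gamma$, because the stabilizers act trivially on it, and its morphism to $V$ descends with it.

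By Gabber's theorem there is an alteration $X\to Y/\Gamma$ of degree prime to $\ell$, with $X$ a connected variety. Let $t:X\to Z$ be the composite morphism. The automorphism scheme of $t$ is finite and unramified over the normal scheme $X$, so its irreducible components dominating $X$ are finite \'etale over $X$. Its generic fibre is therefore split by a connected Galois \'etale covering $X'\to X$, with group $\Gamma'$. The triple $(X',\Gamma',t|_{X'})$ is Galois, $\Gamma'$ acts freely, and the fixed field $k(X)$ has degree prime to $\ell$ over $K$. $\Box$ \\

We can now finish the proof of Proposition \ref{int}. For each $\ell$ and each integral closed substack $Z\subset F$, choose $[Y/G]\to Z$ as in Lemma \ref{alt}. Put
$$W_{Z,\ell}=\coprod_{H}[Y/H],$$
where $H$ runs over the subgroups of $G$ of order prime to $p$. This stack has an integral by Lemma \ref{tame}. The finite \'etale morphism $W_{Z,\ell}\to[Y/G]$ is $A$-surjective by Lemma \ref{brauer} and base change. By the degree axiom, $[Y/G]\to Z$ is finite and $A_{(\ell)}$-surjective over a smooth dense open substack of $Z$. Hence the same is true of $W_{Z,\ell}\to Z$.

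Let $J\subset A(F)$ be the sum of the direct images of all the $A(W_{Z,\ell})$. For each $\ell$, the stack $F$ has a stratification satisfying the hypotheses of Lemma \ref{env} for the theory $A_{(\ell)}$. So $J_{(\ell)}=A(F)_{(\ell)}$ for every $\ell$, and therefore $J=A(F)$. Thus $1=f_{*}\alpha$ for a class $\alpha$ on a finite disjoint union $W$ of stacks $W_{Z,\ell}$. By Lemma \ref{transfer}, $F$ has an integral. $\Box$ \\

This completes the proof of Theorem \ref{main}.

\section{Examples}

We will check the criterion by means of the following observation. Put $Q=A(B\mu_{n})$, and suppose that the K\"unneth morphism
\begin{equation}\label{kun}
Q\otimes_{A(k)}A(T)\longrightarrow A(B\mu_{n}\times T)
\end{equation}
is bijective for every $T$. Then the diagonal class $\delta\in Q\otimes Q$ factors through a finite set of points. Hence $B\mu_{n}$ is geometric as soon as there is a linear form $\lambda:Q\to A(k)$ with $(\lambda\otimes 1)\delta=1$.

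\begin{enumerate}

\item \textit{Algebraic $K$-theory}

Let $K_{0}(F)$ be the Grothendieck ring of perfect complexes. Since $F$ is smooth, it is also the Grothendieck group of coherent sheaves. Base change, the projection formula, localization and the projective bundle theorem are standard (see \cite{kh1}). The last two imply the homotopy axiom, because a torsor under a vector bundle is the complement of a hyperplane in a projective bundle. The degree axiom holds because $f_{*}\mathcal{O}$ is generically free. Thus $K_{0}\otimes\Lambda$ is an oriented theory for every commutative ring $\Lambda$.

\begin{cor}\label{k}
All proper stacks are geometric for $K_{0}\otimes\Lambda$ if and only if $p$ is invertible in $\Lambda$. Moreover, for each proper stack $F$ there is a variety $X$ such that $\mathcal{U}(\Perf\,F)$ is a retract of $\mathcal{U}(\Perf\,X)$, for every additive invariant $\mathcal{U}$ of dg categories with values in a $\Z[1/p]$-linear category.
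\end{cor}

In particular, $K_{i}(F)[1/p]$ is a direct factor of $K_{i}(X)[1/p]$ for all $i$.

\textit{Proof:} The decomposition of sheaves by characters shows that (\ref{kun}) is bijective, that $Q=\Lambda[\chi]/(\chi^{n}-1)$, and that $\delta=\sum_{i}\chi^{i}\otimes\chi^{-i}$. We take for $\lambda$ the coefficient of $\chi^{0}$, and Theorem \ref{main} gives the first assertion.

Now let $\Lambda=\Z[1/p]$, and take $f:W\to F$ and $\alpha$ as in Proposition \ref{int}. Since $W$ is tame, the derived direct image along $\pi:W\times T\to T$ preserves perfect complexes and defines an integral. By uniqueness it is the integral of $W$, so $f_{*}$ is the usual derived direct image. For perfect complexes $P$ on $W$ and $K$ on $F\times T$, consider the functor
$$\Phi_{P,K}:\Perf\,F\longrightarrow\Perf\,T,\qquad x\mapsto R\pi_{*}\big(P\otimes f^{*}x\otimes(f\times 1)^{*}K\big).$$
The morphism $\mathcal{U}(\Phi_{P,K})$ depends biadditively on the classes of $P$ and $K$. It is therefore defined for $P=\alpha$ and any $K\in K_{0}(F\times T)[1/p]$. For $K=\delta_{F}$ it is multiplication by $f_{*}\alpha=1$. For $K=a\star b$ it is $\mathcal{U}(\Phi_{\alpha,a})$ followed by the Fourier-Mukai transform from $X$ to $F$ with kernel $b$. Since $\delta_{F}=a\star b$, the identity factors through $\mathcal{U}(\Perf\,X)$. $\Box$ \\

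If $p>1$ is not inverted, the theorem fails even in a weaker form which does not mention integrals. Let $C$ be the smooth projective curve with equation $y^{p}-y=x+x^{-1}$, and let $F=[C/(\Z/p)]$. Let $A=K_{0}\otimes\Lambda$, where $\Lambda\subset\Q$ does not contain $1/p$. We claim that the functor $X\mapsto A(F\times X)$ is not represented by an object of $\mathcal{M}_{A}$.

The stack $F$ is the union of $\Gm$ and two copies of $B(\Z/p)$. Let $e_{0}$ and $e_{\infty}$ be the classes of these two closed substacks. By localization, homotopy and (\ref{wild}), the classes $1,e_{0},e_{\infty}$ generate $A(F\times X)$ over $A(X)$. If the functor were representable, the resulting surjection $A(-)^{3}\to A(F\times -)$ would split by Yoneda's lemma, and $A(F)$ would be torsion free.

But $pe_{0}$ and $pe_{\infty}$ are both the inverse image of the class of a rational point of $\mathbb{P}^{1}$, so $p(e_{0}-e_{\infty})=0$. The determinant of $e_{0}-e_{\infty}$ is a non-trivial line bundle on $F$, because the order of an invariant rational function at a ramified point of $C$ is divisible by $p$. So $e_{0}-e_{\infty}$ has order $p$ in $K_{0}(F)$, and also in $A(F)$. This proves the claim. \\

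The corollary also fails for Artin stacks with finite diagonal, even for $\Lambda=\Q$. Let $H=\alpha_{p}\rtimes\mu_{p}$, and put $\sigma=1+\chi+\dots+\chi^{p-1}$. Induction from $\mu_{p}$ to $H$ sends each $\chi^{i}$ to $\sigma$. Hence the graph of $B\mu_{p}\to BH$ has class $\sigma\otimes\sigma$. By (\ref{graph}), an integral on $BH$ would make $\sigma$ invertible in $\Q[\chi]/(\chi^{p}-1)$. This is impossible, since $\sigma(1-\chi)=0$.

\item \textit{Theories of Borel type}

Let $E$ be a commutative $MGL[1/p]$-algebra in motivic spectra over $k$, and suppose that
\begin{equation}\label{van}
E^{a,b}(S)=0\quad\mbox{for } a>2b
\end{equation}
for all smooth $k$-schemes $S$ of finite type. The cohomology spectrum of a smooth Artin stack is defined as the homotopy limit of those of the schemes which are smooth over it. We use the following facts from \cite{kh2,kr}.
\begin{itemize}
\item There are products, inverse images and proper representable direct images. They satisfy the projection formula, transversal base change, homotopy invariance and the projective bundle theorem. A smooth closed substack gives a long exact Gysin sequence.
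\item The cohomology spectrum of a quotient stack is the homotopy limit of those of its Borel approximations.
\end{itemize}
The additive statements also hold with coefficients in an $E$-module. Let us check that $A_{E}(F)=\bigoplus_{b}E^{2b,b}(F)$ satisfies the three remaining axioms of Definition \ref{theory}.

For localization it suffices to extend (\ref{van}) to stacks (compare the case of cobordism in \cite{kr}). By the Gysin sequence and \cite[Th\'eor\`eme 6.1]{lmb}, we may assume that $F$ is the quotient of an affine scheme by a finite group. Its Borel approximations are smooth schemes. Each transition morphism is the zero section of a vector bundle followed by an open immersion, so it induces a surjection on $E^{2b,b}$. The Milnor exact sequence then gives the vanishing.

Let $f$ be a projective bundle of relative dimension $r$. The class $f_{*}(c_{1}(\mathcal{O}(1))^{r})$ restricts to $1$ on every smooth scheme over which the bundle is trivial. Multiplication by this class is therefore an equivalence on the homotopy limit, and the class is invertible.

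For the degree axiom, a tower of simple field extensions reduces us to a subscheme $U'\subset\mathbb{P}^{1}\times U$ defined by a monic polynomial of degree $d$. Its class is $c_{1}(\mathcal{O}(d))=d\,c_{1}(\mathcal{O}(1))$, because $c_{1}(\mathcal{O}(1))^{2}=0$. The direct image of this class on $U$ is $d$. \\

Let $[n](t)$ be the $n$-series of the formal group law of $E$. We have $E^{*,*}(B\Gm\times T)=E^{*,*}(T)[[t]]$, where power series are taken in the graded sense. The stack $B\mu_{n}$ is the complement of the zero section in the line bundle $\mathcal{O}(n)$ on $B\Gm$. The Gysin sequence and (\ref{van}) thus give
\begin{equation}\label{mu}
A_{E}(B\mu_{n}\times T)=A_{E}(T)[[t]]/([n](t)).
\end{equation}
Let $\tau$ be the direct image of $1$ along $\Spec k\to B\mu_{n}$. By base change, it is the restriction of $\delta$ to $B\mu_{n}\times\Spec k$. We have
\begin{equation}\label{tau}
\tau=[n](t)/t.
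\end{equation}
Indeed, the $n$-th power map $\phi$ between the total spaces of $\mathcal{O}(1)$ and $\mathcal{O}(n)$ is finite and preserves the zero sections, so $t\cdot\phi_{*}1=[n](t)$. Away from the zero sections, $\phi$ is the morphism $\Spec k\to B\mu_{n}$.

\item \textit{Chow groups}

When $E$ represents motivic cohomology with coefficients in $\Z[1/p]$, the ring $A_{E}$ is the Chow ring $CH^{*}[1/p]$ (\cite{kh2}).

\begin{cor}
Let $\Lambda$ be a $\Z[1/p]$-algebra. A proper stack $F$ is geometric for $CH^{*}\otimes\Lambda$ if and only if the orders of its stabilizers are invertible in $\Lambda$.
\end{cor}

\textit{Proof:} Here $[n](t)=nt$ and $\tau=n$. If $n$ is invertible in $\Lambda$, then (\ref{mu}) shows that (\ref{kun}) is bijective, with $Q=\Lambda$ and $\delta=n$. So Theorem \ref{main} applies to the set $\Sigma$ of primes which are invertible in $\Lambda$.

Conversely, suppose that $F$ has an integral and that $\ell$ divides the order of a stabilizer. There are a finite extension $k'/k$ and a proper representable morphism $B=B\mu_{\ell}\times T\to F$, where $T=\Spec k'$. By Lemma \ref{transfer}(2), $B$ has an integral. The graph of the base point $T\to B$ has class $\tau\cdot\delta_{T}=\ell\,\delta_{T}$. By (\ref{graph}), $\ell$ divides $1$ in $CH^{*}(T)\otimes\Lambda=\Lambda$. $\Box$

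\item \textit{Morava theories}

Fix $\ell$ and an integer $h\geq 1$. Let $v_{i}$ be the coefficient of $t^{\ell^{i}}$ in the $\ell$-series of the universal formal group law, so that $v_{0}=\ell$. Put $I=(v_{0},\dots,v_{h-1})$, and let $E$ be the $I$-adic completion of $MGL[1/p,v_{h}^{-1}]$. This commutative $MGL[1/p]$-algebra is the universal form of Morava $E$-theory of height $h$. It is the homotopy limit of the iterated cones
$$M_{m}=MGL[1/p,v_{h}^{-1}]/(v_{0}^{m},\dots,v_{h-1}^{m}).$$

The spectrum $MGL[1/p]$ satisfies (\ref{van}), and its coefficient ring in degrees $(2b,b)$ is the Lazard ring with $p$ inverted (\cite[\S 8]{h}). By the long exact sequences of the cones, each $M_{m}$ satisfies (\ref{van}), and
$$M_{m}^{2*,*}(S)=MGL^{2*,*}(S)[v_{h}^{-1}]/(v_{0}^{m},\dots,v_{h-1}^{m}).$$
The transition maps between these groups are surjective, so $E$ satisfies (\ref{van}) as well. The same argument gives $A_{E}(S)/I=M_{1}^{2*,*}(S)$. We can therefore extend scalars to $\mathbb{F}_{\ell}[v_{h}^{\pm 1}]$, with the Honda formal group law. The result is an oriented theory $K(h)$, which on smooth schemes is algebraic Morava $K$-theory.

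\begin{cor}
All proper stacks are geometric for $A_{E}$ and for $K(h)$.
\end{cor}

\textit{Proof:} Being geometric is preserved by extension of scalars, so we only treat $A_{E}$. Let $\ell^{a}$ be the largest power of $\ell$ dividing $n$, and put $d=\ell^{ah}$. Modulo $I$ we have $[n](t)=u(t)\,t^{d}$, where $u$ is an invertible power series.

For a graded module $N$ over the coefficient ring $A_{E}(k)$, consider the map
$$N[[t]]\oplus N^{d}\longrightarrow N[[t]],\qquad(x,(y_{j}))\mapsto[n](t)\,x+\sum_{j<d}y_{j}t^{j}.$$
It is bijective if $IN=0$. Both sides are exact in $N$, so it is bijective whenever $I$ acts nilpotently on $N$. This applies to $N=M_{m}^{*,*}(T)$. By the Gysin sequence, the classes $1,t,\dots,t^{d-1}$ then define an isomorphism $M_{m}^{*,*}(T)^{d}\simeq M_{m}^{*,*}(B\mu_{n}\times T)$. It comes from maps of spectra which are compatible as $m$ varies, so the same holds for the homotopy limit $E$. Thus (\ref{kun}) is bijective, and $Q$ is free with basis $1,t,\dots,t^{d-1}$.

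Let $\lambda_{0}$ be the coefficient of $t^{d-1}$ in this basis, and put $w=(\lambda_{0}\otimes 1)\delta\in Q$. The element $w$ is homogeneous, and its constant term is $\lambda_{0}(\tau)$. By (\ref{tau}), this constant term is congruent to $u(0)$ modulo $I$. It therefore acts invertibly on each $M_{m}$, hence on $E$. So $w$ is invertible, by (\ref{mu}). Put $\lambda(x)=\lambda_{0}(w^{-1}x)$. The projection formula gives $(w^{-1}\otimes 1)\delta=(1\otimes w^{-1})\delta$, so $(\lambda\otimes 1)\delta=1$. Theorem \ref{main} now applies. $\Box$

\item \textit{A theory with integrals for which the equivalence fails}

The two conditions in the definition of a geometric stack cannot be reduced to the first one. Let $k=\mathbb{C}$, and let $I_{F}$ be the inertia stack of $F$. The functor $F\mapsto I_{F}$ preserves products, proper representable morphisms, transversal squares, complementary open and closed substacks, and torsors under vector bundles. It turns a projective bundle into a surjective disjoint union of projective bundles, and it leaves schemes unchanged. Hence $CH^{*}(I_{F})_{\Q}$ is an oriented theory. It agrees with To\"en's $A^{*}_{\chi}$ after extension of scalars (\cite[Lemma 3.6]{t}).

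Let $A(F)\subset CH^{*}(I_{F})_{\Q}$ be the subring fixed by the involution $(s,g)\mapsto(s,g^{-1})$. Taking invariants is exact, so $A$ is again an oriented theory. Every proper stack has an integral, given by the direct image in rational Chow groups along $I_{F}\times I_{T}\to I_{T}$.

Take $F=B\mu_{3}$. For a variety $X$, the ring $A(F\times X)$ consists of the functions $\mu_{3}\to CH^{*}(X)_{\Q}$ which are invariant under inversion. Every element of $D(F,F)$ is therefore a function on $\mu_{3}\times\mu_{3}$ which is invariant under inversion in each variable separately. The class $\delta_{F}$ is three times the characteristic function of the diagonal, so it does not lie in $D(F,F)$. In this theory motives of stacks are defined, but the motive of $B\mu_{3}$ is not a direct factor of the motive of any variety.

\end{enumerate}

\end{document}
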